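\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{One Split Away from C-Planarity:\\ The Hardness of Repairing Flat Clustered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{One Split Away from C-Planarity}
\institute{}
\maketitle

\begin{abstract}
Although $c$-planarity can be tested in polynomial time, we show that it is NP-complete to decide whether splitting a single cluster makes a flat clustered graph $c$-planar, even for four clusters and a graph made of disjoint paths. We also show that deciding whether $k$ edge deletions, or $k$ vertex deletions, suffice is W[1]-hard, both for $c$-planarity with three clusters and for level planarity.
\end{abstract}

\section{Introduction}

A \emph{flat clustered graph} is a graph, called the \emph{underlying graph}, together with a partition of its vertices into \emph{clusters}. A \emph{$c$-planar drawing} consists of a planar drawing of the graph and of pairwise disjoint closed discs, one for each cluster. Each disc has the vertices of its cluster in its interior. Its boundary is crossed once by every edge with exactly one end-vertex in the cluster, and is met by no other edge. A clustered graph that has such a drawing is \emph{$c$-planar}.

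The complexity of testing $c$-planarity~\cite{fce} was for a long time a central open problem in graph drawing, and was approached through special cases. For instance, Chimani, Di Battista, Frati, and Klein~\cite{cdfk} gave a cubic-time test for embedded flat clustered graphs in which no face has three vertices of one cluster. Fulek and T\'oth~\cite{ft} eventually found a polynomial-time algorithm for all clustered graphs, and Bl\"asius, Fink, and Rutter~\cite{bfr} found a faster one, which is quadratic on flat instances.

A test does not say what to do when the answer is negative. One then looks for a small modification that makes the instance $c$-planar, and one may modify either the clusters or the graph.

The first approach is due to Angelini, Frati, and Patrignani~\cite{afp}. A \emph{split} replaces a cluster by two clusters that partition it. They proved that minimizing the number of splits is NP-hard, even for clustered paths and cycles. The number of splits in their reductions grows with the input, whereas zero splits is the $c$-planarity problem itself. After~\cite{ft}, it is natural to ask whether every constant number of splits can be handled in polynomial time. Exhaustive search does not answer this, since one cluster can be split in exponentially many ways.

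The second approach is the maximum $c$-planar subgraph problem, for which Chimani et al.~\cite{cgjkm} designed a branch-and-cut algorithm. Whether $k$ deletions suffice can be decided in $n^{O(k)}$ time by trying all choices, so the question here is fixed-parameter tractability. For ordinary planarity, deleting $k$ vertices is fixed-parameter tractable~\cite{jls}. So are deleting $k$ edges and splitting $k$ vertices, on every fixed surface~\cite{ch}. The same question arises for level planarity, which can be tested in linear time~\cite{jlm}. There, Dujmovi\'c et al.~\cite{duj} gave a fixed-parameter algorithm for edge deletion when the number of levels is a second parameter. To our knowledge, the complexity with respect to $k$ alone was known neither for clustered graphs nor for graphs with prescribed levels.

\subsubsection*{Contribution and outline.}
We answer these questions in the negative, under the standard complexity assumptions.

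First, for every fixed $s\ge 1$, it is NP-complete to decide whether $s$ splits make a flat clustered graph $c$-planar (Theorem~\ref{th:split}). Thus the polynomial-time test of~\cite{ft} does not extend even to one split. Our instances have four clusters, and the underlying graph is a disjoint union of paths. Such a graph has only one planar embedding, so prescribing the embedding does not help.

Second, it is W[1]-hard to decide whether deleting $k$ edges, or $k$ vertices, makes a graph with three clusters $c$-planar, or makes a proper level graph level planar (Theorem~\ref{th:delete}). Under the Exponential Time Hypothesis (ETH), these problems have no $F(k)\,n^{o(k/\log k)}$-time algorithm. Hence exhaustive search is optimal up to a logarithmic factor in the exponent.

Several of our tools come from earlier work. The passage from strips to three clusters, the obstruction formed by alternating upward and downward paths, and the link between subdivided stars and circular orderings appear in Fulek's study of strip planarity~\cite{fulek}. The fact that a cycle cannot wind repeatedly around three clusters is due to Cortese et al.~\cite{cdpp}. We prove the versions that we need.

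Section~\ref{se:prelim} contains two topological lemmata, and Section~\ref{se:outline} sketches the reductions. Section~\ref{se:split} deals with splits and Section~\ref{se:delete} with deletions. Section~\ref{se:concl} lists open problems.

\section{Strips, Helices, and Windows}\label{se:prelim}

We write $[N]=\{1,\dots,N\}$. A \emph{level graph} is a graph $G$ in which each vertex $v$ has an integer \emph{level} $\ell(v)$, and the levels of adjacent vertices differ by at most one. It is \emph{proper} if they always differ by exactly one. A path has \emph{profile} $(a_0,a_1,\dots,a_r)$ if its levels go monotonically, in unit steps, from $a_0$ to $a_1$, then to $a_2$, and so on. It is \emph{monotone} if $r=1$. A proper level graph is \emph{level planar} if it has a planar drawing with every vertex $v$ at height $\ell(v)$ and every edge strictly monotone in the vertical direction.

The $i$-th \emph{strip} is $S_i=\mathbb R\times[i-\frac13,i+\frac13]$. A \emph{strip drawing} (cf.~\cite{addf}) is a planar drawing in which every vertex $v$ lies in the interior of $S_{\ell(v)}$, and each edge meets only the boundary lines of strips that separate its end-vertices, each of them once. Every level planar drawing is a strip drawing.

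Let $C_3(G)$ be the flat clustered graph with underlying graph $G$ and clusters $\gamma_0,\gamma_1,\gamma_2$, where $\gamma_j$ contains the vertices whose level is congruent to $j$ modulo $3$. When convenient, we regard $c$-planar drawings as drawings on the sphere.

\begin{lemma}\label{le:helix}
Let $G$ be a level graph containing a monotone path with three edges. Then $G$ has a strip drawing if and only if $C_3(G)$ is $c$-planar.
\end{lemma}

\begin{proof}
Compress a strip drawing into the region $0<x<1$. Send each point $(x,y)$ to the point with polar angle $2\pi y/3$ and radius $x+y+c$, where $c$ is large enough to make all radii positive. We call this the \emph{helix map}. It is injective: if two points receive the same angle, then their heights differ by a multiple of $3$, while their abscissae differ by less than $1$. Strips with congruent indices are sent into the same angular sector. Truncating these three disjoint sectors at a small and at a large radius gives the discs of a $c$-planar drawing.

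Conversely, take a $c$-planar drawing with discs $\Delta_0,\Delta_1,\Delta_2$. By assumption, every two discs are joined by an edge. The edges between $\Delta_0$ and $\Delta_1$ cut the exterior of these two discs into a cyclic sequence of faces. The disc $\Delta_2$, together with the parts of its edges outside $\Delta_0\cup\Delta_1$, lies in one of them. The other faces and the edges between $\Delta_0$ and $\Delta_1$, slightly widened, form a band joining the two discs. This band meets no other edge.

Construct a band for the other two pairs of discs in the same way. Each of these bands touches $\Delta_2$ and avoids the edges between $\Delta_0$ and $\Delta_1$, so it lies in the face containing $\Delta_2$. By symmetry, the three bands are disjoint. Together with the discs they form an annulus that contains the drawing.

The universal cover of this annulus is an infinite chain of discs and bands. Identify it with $[0,1]\times\mathbb R$ so that its intersection with $S_i$ is a copy of $\Delta_{i\bmod 3}$. Lift every vertex $v$ to the copy with index $\ell(v)$. Each edge stays inside one disc or traverses one band once, so it lifts to a curve between the lifts of its end-vertices. The lifted drawing has no crossing, because its projection has none. Thus it is a strip drawing. \qed
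\end{proof}

A \emph{window} is a pair $(d,h)$ of integers with $d<h$. A vertex is \emph{inside} the window if its level is strictly between $d$ and $h$. Consider a path whose vertices, except for the last, are inside the window. The path \emph{rises} if it ends at level $h$, and it \emph{falls} if it ends at level $d$.

\begin{lemma}\label{le:window}
Fix a window and a strip drawing. Let $P_1,\dots,P_4$ be paths satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] They are disjoint, they start at four vertices appearing in this order on a cycle $Z$ inside the window, and they have no other vertex on $Z$.
\item[(b)] They start at a common vertex, they leave it in this circular order, and they are otherwise disjoint.
\end{enumerate}
Then it is impossible that $P_1$ and $P_3$ rise while $P_2$ and $P_4$ fall.
\end{lemma}

\begin{proof}
Case (b) reduces to case (a) by drawing a small circle around the common vertex and erasing its interior. Suppose that the configuration occurs in case (a), and let $v_i$ be the first vertex of $P_i$. Keep only $Z$ and the four paths. Cut $P_1$ and $P_3$ where they reach $S_h$, and cut $P_2$ and $P_4$ where they reach $S_d$. What remains lies between these two strips.

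Extend $P_1$ and $P_3$ to a point $T$ above the drawing, and extend $P_2$ and $P_4$ to a point $B$ below it. Join $T$ to $B$ by a curve passing around the drawing. We obtain a planar drawing of $K_{3,3}$ with sides $\{T,v_2,v_4\}$ and $\{B,v_1,v_3\}$, a contradiction. \qed
\end{proof}

\section{Outline of the Reductions}\label{se:outline}

By Lemma~\ref{le:helix}, three clusters can simulate any number of levels. Both reductions therefore work with levels and obtain their constraints from Lemma~\ref{le:window}.

For splits, we represent each vertex of a graph $H$ by a zigzag path of growing amplitude that starts in a fourth cluster $\alpha$. At the $t$-th peak, the two paths representing the ends of the $t$-th edge of $H$ climb one level higher than the others. If they start in the same disc, they must be neighbors in the circular order around it. One further path forces all splits to be spent on $\alpha$. Splitting $\alpha$ then amounts to partitioning $H$ into induced subgraphs that are unions of paths.

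For deletions, a number is represented by the position at which a long path is cut. The two pieces are attached to different cycles, at which the number is compared with other numbers. A cyclic chain of comparisons produces several equal copies of it. In some copies, the edge at position $p$ has a detour whose depth is an arbitrary function of $p$. This lets us compare arbitrary functions of two variables. We first allow only certain edges to be deleted, and then protect the rest of the graph by superimposing copies of it.

\section{Splitting Clusters}\label{se:split}

Fix $s\ge1$. A \emph{linear forest} is a disjoint union of paths. A \emph{good partition} of a graph $H$ is a partition of its vertices into $s+1$ possibly empty sets, each of which induces a linear forest.

Farrugia~\cite{far} proved the following. Let $\mathcal P$ and $\mathcal Q$ be nontrivial graph classes closed under induced subgraphs and disjoint unions, not both equal to the class of edgeless graphs. Then it is NP-hard to decide whether the vertices of a graph can be partitioned into two sets inducing a graph in $\mathcal P$ and a graph in $\mathcal Q$. Let $\mathcal P$ consist of the linear forests and $\mathcal Q$ of the graphs that can be partitioned into $s$ induced linear forests. It follows that deciding whether $H$ has a good partition is NP-hard.

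Let $e_1,\dots,e_m$ be the edges of $H$, where $m\ge1$. A \emph{leg} is a path with profile
\[
(0,\ p_1,\ -1,\ p_2,\ -2,\ \dots,\ p_m,\ -m,\ 2m+1),\qquad p_t\in\{2t-1,\,2t\}.
\]
Its first vertex is its \emph{root} and its last vertex is its \emph{tip}. The leg is \emph{marked at $t$} if $p_t=2t$, and it is \emph{plain} if it is marked nowhere. For each vertex $v$ of $H$, create a leg $L_v$ that is marked at $t$ if and only if $v$ is an end-vertex of $e_t$.

Let $W=(s+2)^3$. Create one more path, the \emph{guard}, which passes through vertices $g_0,\dots,g_s$ with $\ell(g_i)=3Wi$. Its part from $g_{i-1}$ to $g_i$ consists of:
\begin{enumerate}
\item a plain leg with root $g_{i-1}$, with all levels increased by $3W(i-1)$;
\item a monotone path that climbs $3W$ levels; and
\item a plain leg with root $g_i$, with all levels increased by $3Wi$, traversed backwards.
\end{enumerate}

The cluster $\alpha$ contains $g_0,\dots,g_s$ and the roots of the legs $L_v$. Every other vertex is put into $\gamma_0$, $\gamma_1$, or $\gamma_2$ according to its level modulo $3$. The resulting flat clustered graph $C_H$ has polynomial size, and its underlying graph is a linear forest. All the neighbors of vertices in $\alpha$ belong to $\gamma_1$.

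We first show how to draw legs that start in the same disc.

\begin{lemma}\label{le:bundle}
Let $L_1,\dots,L_q$ be legs. Suppose that, for every $t$, at most two of them are marked at $t$, and that two legs marked at $t$ are consecutive in this sequence. Then the legs can be drawn as in a strip drawing, except that their roots lie in a small disc between $S_0$ and $S_1$, so that:
\begin{enumerate}
\item[(i)] they leave the disc upwards in the left-to-right order $L_1,\dots,L_q$ and do not meet it again; and
\item[(ii)] they enter $S_{2m+1}$ in the same order.
\end{enumerate}
\end{lemma}

\begin{proof}
We grow the legs simultaneously as curves, and place one vertex on each visit of a curve to a strip.

Suppose that all the curves are moving in the same vertical direction and have just entered a strip beyond everything drawn before. Let $M_1,\dots,M_q$ be their left-to-right order. For $0\le i\le q$, a \emph{turn at $i$} is the following operation. The curves $M_1,\dots,M_i$ make nested U-turns to the left inside the strip, with $M_i$ outermost. The others make nested U-turns to the right, with $M_{i+1}$ outermost. The two groups then travel back vertically, to the left and to the right of everything drawn so far. Their new order is
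\[
M_i,\dots,M_1,\ M_q,\dots,M_{i+1}.
\]
A second turn at $i$ restores the original order. Moreover, each of the two outermost curves can postpone its U-turn to the next strip without causing a crossing.

Let the curves leave the disc and enter $S_1$ in the order $L_1,\dots,L_q$. For $t=1,\dots,m$, suppose that they have just entered $S_{2t-1}$ from below in this order. Choose $i$ so that the legs marked at $t$ are among $L_i$ and $L_{i+1}$. Perform a turn at $i$, with the marked legs turning in $S_{2t}$. Descend to $S_{-t}$, which is below everything drawn before, and perform another turn at $i$. Then ascend to $S_{2t+1}$, which is above everything drawn before. The order is again $L_1,\dots,L_q$, and every curve has followed its profile. \qed
\end{proof}

\begin{lemma}\label{le:split-yes}
If $H$ has a good partition, then $s$ splits make $C_H$ $c$-planar.
\end{lemma}

\begin{proof}
Let $V_0,\dots,V_s$ be a good partition. Split $\alpha$ into $\alpha_0,\dots,\alpha_s$, where $\alpha_i$ contains $g_i$ and the roots of the legs $L_v$ with $v\in V_i$.

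Order $V_i$ so that adjacent vertices are consecutive, and order their legs accordingly. If $i>0$, put first the leg of the guard that arrives at $g_i$. If $i<s$, put last the leg of the guard that departs from $g_i$. Draw this sequence by Lemma~\ref{le:bundle}. If both legs of the guard are present, join their roots inside the small disc, below the other roots. This disc represents $\alpha_i$.

Move the $i$-th drawing up by $3Wi$, which does not change levels modulo $3$, and place the $s+1$ drawings side by side from left to right. For each $i\ge1$, extend the rightmost tip of drawing $i-1$ vertically to the top strip of drawing $i$. Inside that strip, continue to the right until the leftmost tip of drawing $i$. This completes the guard without crossings.

Finally, apply the helix map. The small discs lie between strips, so their images avoid the three sectors representing $\gamma_0,\gamma_1,\gamma_2$. The result is a $c$-planar drawing. \qed
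\end{proof}

The next lemma shows that the splits cannot be spent in any other way.

\begin{lemma}\label{le:guard}
If at most $s$ splits make $C_H$ $c$-planar, then $g_0,\dots,g_s$ end up in distinct clusters. Hence $\alpha$ is split into exactly $s+1$ parts, and $\gamma_0,\gamma_1,\gamma_2$ are not split.
\end{lemma}

\begin{proof}
Take a $c$-planar drawing after the splits. It has at most $s+4$ discs. Suppose that $g_i$ and $g_j$ lie in the same disc, with $j-i>0$ as small as possible. Keep the discs and the part of the guard from $g_i$ to $g_j$, and erase everything else. Only the two ends of this path meet the common disc. Join them inside it to obtain a simple closed curve $Z$, oriented along the guard.

For two sets of vertices $\beta$ and $\beta'$, let $\nu(\beta,\beta')$ be the number of edges of $Z$ directed from $\beta$ to $\beta'$, minus the number directed from $\beta'$ to $\beta$. The path goes from level $3Wi$ to level $3Wj$, and its vertices in $\alpha$ have levels divisible by $3$. Therefore
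\[
\nu(\gamma_1,\gamma_2)=W(j-i)\ge W.
\]

Now let $\beta\subseteq\gamma_1$ and $\beta'\subseteq\gamma_2$ be clusters after the splits that are joined by an edge of $Z$. The edges between them cut the exterior of their discs into a cyclic sequence of faces. At least one and at most $s+2$ of these faces contain another disc. The remaining faces contain no part of $Z$.

Hence the edges between $\beta$ and $\beta'$ form at most $s+2$ groups, each with a simple arc that crosses every edge of the group once and meets no other part of $Z$. Edges of a group that are directed from $\beta$ to $\beta'$ cross its arc in one direction, and the others cross it in the opposite direction. By the Jordan curve theorem, the crossings with $Z$ alternate in direction along the arc. Each group therefore contributes at most $1$ to $\nu(\beta,\beta')$.

There are at most $(s+1)^2$ pairs $\beta,\beta'$. Thus $\nu(\gamma_1,\gamma_2)\le(s+1)^2(s+2)<W$, a contradiction. \qed
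\end{proof}

\begin{lemma}\label{le:split-no}
If at most $s$ splits make $C_H$ $c$-planar, then $H$ has a good partition.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:guard}, the clusters after the splits are $\gamma_0,\gamma_1,\gamma_2$ and $\alpha_0,\dots,\alpha_s$, where $g_i\in\alpha_i$. Let $V_i$ be the set of vertices $v$ such that the root of $L_v$ is in $\alpha_i$. We prove that $V_i$ induces a linear forest.

In a $c$-planar drawing, keep only the discs of $\alpha_i,\gamma_0,\gamma_1,\gamma_2$, the legs $L_v$ with $v\in V_i$, and one plain leg of the guard with root $g_i$. Subtract $3Wi$ from the levels of this last leg. Contract the disc of $\alpha_i$ to a vertex $o$.

All the neighbors of $o$ are in $\gamma_1$. Consider the faces into which the disc of $\gamma_1$ and the edges at $o$ divide the sphere. The discs of $\gamma_0$ and $\gamma_2$ are joined by an edge, so they lie in the same face. A small neighborhood of the complement of that face is a disc containing $o$, the edges at $o$, and the disc of $\gamma_1$. Its boundary is crossed once by each edge from $\gamma_1$ to $\gamma_0\cup\gamma_2$, and by no other edge. We can therefore put $o$ into $\gamma_1$ and give it level $1$. By Lemma~\ref{le:helix}, the resulting subdivided star has a strip drawing.

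Let $e_t=uv$ with $u,v\in V_i$, and consider the window $(-t,2t)$. The legs $L_u$ and $L_v$ reach level $2t$ before level $-t$, so they have initial parts that rise. Every other leg has an initial part that falls. By Lemma~\ref{le:window}(b), $L_u$ and $L_v$ are consecutive around $o$. Cutting the circular order at the plain leg of the guard gives a linear order of $V_i$ in which adjacent vertices are consecutive. Hence $V_i$ induces a linear forest. \qed
\end{proof}

\begin{theorem}\label{th:split}
For every fixed $s\ge1$, it is NP-complete to decide whether a flat clustered graph can be made $c$-planar by at most $s$ splits. This holds even if there are four clusters and the underlying graph is a disjoint union of paths.
\end{theorem}

\begin{proof}
The problem is in NP, since we can guess the splits and test $c$-planarity in polynomial time~\cite{ft}. By Lemmata~\ref{le:split-yes} and~\ref{le:split-no}, the map $H\mapsto C_H$ is a polynomial-time reduction from deciding whether a good partition exists. \qed
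\end{proof}

\section{Deleting Edges and Vertices}\label{se:delete}

An \emph{inequality system} has variables ranging over $[N]$, each declared to be \emph{upper} or \emph{lower}, and $q$ inequalities of the form
\[
f(x)+g(y)\le N+1 .
\]
Here $x$ is an upper variable, $y$ is a lower variable, and each inequality has its own functions $f,g\colon[N]\to[N]$, given as tables. Every variable occurs in some inequality. Replacing equalities by inequalities is a familiar step in geometric hardness proofs; see~\cite{ms}.

\begin{lemma}\label{le:system}
Satisfiability of inequality systems is W[1]-hard with respect to $q$. Under ETH, it cannot be decided in $F(q)\,N^{o(q/\log q)}$ time for any computable function $F$.
\end{lemma}

\begin{proof}
An instance of \textsc{Partitioned Subgraph Isomorphism} consists of a pattern graph with $r$ edges and no isolated vertices, and of a host graph with one vertex class $V_u$ for each pattern vertex $u$. One must choose a vertex from each class so that adjacent pattern vertices receive adjacent host vertices. This problem contains \textsc{Multicolored Clique}, so it is W[1]-hard with respect to $r$. Marx~\cite{marx} proved that, under ETH, it has no $F(r)\,N^{o(r/\log r)}$-time algorithm, where $N$ is the number of vertices and edges of the host.

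Number the vertices of each class. For each pattern vertex $u$, create a lower variable $y_u$. For each pattern edge $uv$, create an upper variable $x$, and list the host edges between $V_u$ and $V_v$, with repetitions, so that the list has length $N$. If there is no such edge, the instance is negative. Let $\pi(x)$ be the number of the end-vertex in $V_u$ of the $x$-th listed edge. The inequalities
\[
\pi(x)+(N+1-y_u)\le N+1,\qquad (N+1-\pi(x))+y_u\le N+1
\]
state that $\pi(x)=y_u$. Add the two corresponding inequalities for $v$. The resulting system is equivalent to the given instance and has $q=4r$. \qed
\end{proof}

We turn an inequality system into a proper level graph $G$ of maximum degree $3$, some of whose edges are called \emph{light}. Set
\[
D=2N+2,\qquad R=D+5,\qquad U=R+2N+4.
\]
There are two building blocks.

A \emph{comb} has a path $c_0,b_1,c_1,\dots,b_N,c_N$, called its \emph{rail}, with $\ell(c_p)=R$ and $\ell(b_p)=R-1$. For $p\in[N]$, the edge $c_{p-1}b_p$ is light and has \emph{position} $p$. For $0\le p\le N$, a path with profile $(R,\,R+2p+1,\,D)$ starts at $c_p$. We call it \emph{hook $p$}, and we call its last vertex \emph{foot $p$}. The highest vertex of hook $p$ has an additional neighbor at level $R+2p+2$, its \emph{spike}. A \emph{comb with function $f$} also has, for each $p\in[N]$, a path with profile $(D,\,2f(p),\,D)$ from foot $p-1$ to foot $p$, called \emph{valley $p$}.

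A \emph{hub} has a cycle through five vertices $z_1,\dots,z_5$ at level $D+3$. For $j\le4$, the part of the cycle from $z_j$ to $z_{j+1}$ has profile $(D+3,D+2,D+3)$. The part from $z_5$ to $z_1$ has profile $(D+3,D+1,D+3)$. The following paths are attached to the cycle.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Path & Starts at & Profile & Present in\\
\hline
\emph{mast} & $z_1$ & $(D+3,\ U)$ & every hub\\
\emph{anchor} & $z_2$ & $(D+3,\ U-1,\ 1)$ & \emph{anchored} hubs only\\
\emph{tail} & $z_5$ & $(D+3,\ D)$ & every hub\\
\hline
\end{tabular}
\end{center}

Consider a variable that occurs in $a$ inequalities. Its gadget has hubs $Z_1,\dots,Z_{2a}$ and combs $K_1,\dots,K_{2a}$, with indices modulo $2a$. A monotone path joins $z_3$ of $Z_i$ to $c_N$ of $K_i$, and another joins $z_4$ of $Z_i$ to $c_0$ of $K_{i+1}$. If the function applied to the variable in its $j$-th inequality is $f$, then $K_{2j}$ is a comb with function $f$, and $Z_{2j}$ is anchored and assigned to that inequality. Combs with odd index have no valleys, and hubs with odd index have no anchor. If the variable is lower, we finally \emph{reflect} its gadget, replacing each level $\lambda$ by $2N+3-\lambda$.

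Each inequality is now assigned two hubs, whose tails end at levels $D$ and $1$. Join these two ends by a monotone path, the \emph{wire} of the inequality. For $p\in[N]$, the edge of the wire between levels $2p$ and $2p+1$ is light and has \emph{position} $p$. Reflection exchanges the positions $p$ and $N+1-p$.

This completes $G$. It has $4q$ combs and $q$ wires, and we set $k=5q$.

A choice of \emph{local orders} for $G$ specifies, at each vertex, a left-to-right order of its upward edges and one of its downward edges.

\begin{lemma}\label{le:delete-yes}
Local orders for $G$ can be computed in polynomial time so that the following holds. If the system is satisfiable, then there is a set $X$ of $k$ light edges such that $G-X$ has a level planar drawing respecting these orders.
\end{lemma}

\begin{proof}
Fix a solution. In every comb of a variable with value $x$, delete the light edge at position $x$. In the wire of an inequality $f(x)+g(y)\le N+1$, delete the light edge at position $f(x)$. After reflection, this position is $N+1-f(x)\ge g(y)$. By symmetry, it suffices to draw the gadget of an upper variable with value $x$, assuming that a wire belonging to an occurrence with function $f$ now ends at level $2f(x)+1$ or higher.

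Ignore the valleys and wires for the moment. The component of a hub $Z_i$ contains the hooks $x,\dots,N$ of $K_i$ and the hooks $0,\dots,x-1$ of $K_{i+1}$. Draw $z_1,\dots,z_5$ from left to right, with the part of the cycle from $z_5$ to $z_1$ underneath and the tail to its right. At level $R$, use the left-to-right order
\[
\text{mast},\quad \text{anchor},\quad
\underbrace{c_N,\dots,c_x}_{K_i},\quad
\underbrace{c_{x-1},\dots,c_0}_{K_{i+1}} .
\]
The two pieces of rail are zigzags between levels $R$ and $R-1$. They lie between the path from $z_3$ to $c_N$ and the path from $z_4$ to $c_0$.

Draw the hooks as nested arches that descend to the right of the tail, with hook $0$ innermost and with their highest vertices on one vertical line. Draw the anchor, if present, as one more arch around them. The tops of consecutive arches are two levels apart, so each spike fits below the next arch. At level $D$, the left-to-right order is
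\[
\text{tail},\quad
\underbrace{\text{feet }0,\dots,x-1}_{K_{i+1}},\quad
\underbrace{\text{feet }x,\dots,N}_{K_i},\quad \text{anchor}.
\]

For even $i$, place the drawing for $Z_{i-1}$ immediately to the left of the drawing for $Z_i$. The feet of $K_i$ now appear in the order $0,\dots,N$. Let $f$ be the function of $K_i$. The only paths below level $D$ are the valleys of $K_i$, the anchor of $Z_i$, and the piece of wire attached to $Z_i$. Draw the last two vertically. The anchor is to the right of foot $N$. The wire is between feet $x-1$ and $x$, and it ends above level $2f(x)$. Hence each valley can be drawn below the interval between its two feet, with valley $x$ passing underneath the wire.

We have drawn one connected component of $G-X$. Place all the components side by side.

At each vertex, the orders used above do not depend on the solution. In particular, every rail runs from $c_N$ on the left to $c_0$ on the right, every hook descends to the right of its ascending part, and every valley $p$ runs from foot $p-1$ on the left to foot $p$ on the right. These rules and the drawing of a hub define the local orders. \qed
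\end{proof}

\begin{lemma}\label{le:delete-no}
If $G-X$ has a strip drawing for a set $X$ of at most $k$ light edges, then the system is satisfiable.
\end{lemma}

\begin{proof}
We argue for the gadget of an upper variable. The same arguments apply to a lower variable after reflecting the whole drawing. Let $\mathrm{first}(K)$ and $\mathrm{last}(K)$ be the smallest and the largest position of an edge of $X$ in a comb $K$. If there is no such edge, set $\mathrm{first}(K)=N+1$ and $\mathrm{last}(K)=0$.

\paragraph{Consecutive combs.}
We claim that, for every $i$,
\begin{equation}\label{eq:compare}
\mathrm{first}(K_{i+1})\le\mathrm{last}(K_i).
\end{equation}
Suppose otherwise, and let $p=\mathrm{last}(K_i)$. Then the rail of $K_i$ is intact from $c_N$ to $c_p$, and the rail of $K_{i+1}$ is intact from $c_0$ to $c_p$. In the window $(D,\,R+2p+2)$, consider the following disjoint paths leaving the cycle of $Z_i$:
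\begin{itemize}
\item from $z_1$, an initial part of the mast, which rises;
\item from $z_3$, the path along the rail of $K_i$ and its hook $p$ to the foot, which falls;
\item from $z_4$, the path along the rail of $K_{i+1}$ and its hook $p$ to the spike, which rises;
\item from $z_5$, the tail, which falls.
\end{itemize}
They contradict Lemma~\ref{le:window}(a). This proves~\eqref{eq:compare}. In particular $\mathrm{last}(K_i)\ge1$, so every comb contains an edge of $X$.

\paragraph{Depth of a wire.}
Let $i$ be even, and let $2\le\lambda\le 2N$. Suppose that $K_i-X$ contains a path $Q$ from $c_N$ to $c_0$ with all levels at least $\lambda$. We claim that the piece of wire attached to $Z_i$ in $G-X$ does not reach level $\lambda-1$. Otherwise, in the window $(\lambda-1,\,U)$, consider the following disjoint paths leaving the cycle of $Z_i$:
\begin{itemize}
\item from $z_1$, the mast, which rises;
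\item from $z_2$, an initial part of the anchor, which falls;
\item from $z_3$, the path through $Q$, along the cycle of $Z_{i-1}$, and up the mast of $Z_{i-1}$, which rises;
\item from $z_5$, the tail followed by an initial part of the wire, which falls.
\end{itemize}
Again we contradict Lemma~\ref{le:window}(a), and the claim follows.

The path through hook $N$, all the valleys, and hook $0$ has no light edge. Hence the claim applies with $\lambda=2$, and every wire contains an edge of $X$.

\paragraph{The solution.}
There are $k$ combs and wires in total, so each contains exactly one edge of $X$. The inequalities~\eqref{eq:compare} form a cyclic chain. Thus all the combs of a variable are cut at the same position, which we take as the value of the variable.

Consider an inequality $f(x)+g(y)\le N+1$ whose wire is cut at position $p$. The upper piece of the wire reaches level $2p+1$. In the corresponding comb of the upper variable, hook $x$, valley $x$, and hook $x-1$ bypass the deleted edge. So the claim applies with $\lambda=2f(x)$. It gives $2p+1\ge2f(x)$, that is, $p\ge f(x)$. The reflected argument gives $N+1-p\ge g(y)$. Adding the two, we obtain $f(x)+g(y)\le N+1$. \qed
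\end{proof}

It remains to make all other deletions useless. The \emph{$L$-stretch} of a proper level graph is obtained by multiplying all levels by $L$ and replacing each edge by a monotone path with $L$ edges.

\begin{lemma}\label{le:protect}
An integer $L$ and a proper level graph $G^*$ with the following properties can be constructed in polynomial time.
\begin{enumerate}
\item[(i)] Suppose that $X$ is a set of $k$ light edges and that $G-X$ has a level planar drawing respecting the local orders. Then $G^*$ can be made level planar by deleting $k$ edges, and also by deleting $k$ vertices.
\item[(ii)] For every set $Y$ of at most $k$ vertices and edges of $G^*$, there is a set $X$ of at most $k$ light edges such that $G^*-Y$ contains the $L$-stretch of $G-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=2k+1$ and $L=2(3r)^2+1$. Take $r$ copies of the $L$-stretch of $G$, and make two kinds of identifications.

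First, for each light edge of $G$, identify the middle edges of the $r$ paths that replace it, together with their end-vertices. Call the resulting edge \emph{shared}.

Second, consider a vertex $v$ of $G$ with $d\le3$ upward edges. They give rise to $rd$ paths, indexed by pairs (copy, edge), where the edges are ordered by the local order at $v$. List these paths by copy, breaking ties by edge. Choose a shortest sequence of adjacent transpositions that sorts the list by edge, breaking ties by copy. It has fewer than $(3r)^2$ steps, exchanges each pair at most once, and never exchanges two paths of the same copy. For its $j$-th step, identify the vertices at level $L\ell(v)+j$ on the two exchanged paths. Treat the downward edges of $v$ symmetrically. By the choice of $L$, none of these identifications involves an end-vertex of a middle edge.

Let $G^*$ be the resulting graph. Each copy is still a subgraph of $G^*$. Apart from the shared edges and their end-vertices, every vertex and every edge belongs to at most two copies.

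To prove (i), take the drawing of $G-X$. At both ends of every deleted edge, draw a short stub in the place prescribed by the local order. Rescale the heights monotonically so that each vertex $v$ has height $L\ell(v)$ and each stub has vertical length $(L-1)/2$. Replace every vertex by $r$ nearby points on its level, and every edge or stub by $r$ parallel curves. Next to a vertex, the curves must pass from the order by copy to the order by edge. Realize this by the chosen transpositions, one per level, and place the identified vertices at the crossings. Pinch the parallel curves together along each remaining shared edge and at the free end of each stub.

This is a level planar drawing of $G^*$ minus the $k$ shared edges corresponding to $X$. Deleting instead one end-vertex of each of these edges leaves a subgraph of the graph just drawn.

To prove (ii), let $X$ consist of the light edges whose shared edge is in $Y$ or has an end-vertex in $Y$. Shared edges are pairwise disjoint, so $|X|\le k$. The other elements of $Y$ meet at most $2k<r$ copies. Any copy that they miss contains the $L$-stretch of $G-X$ after $Y$ is deleted. \qed
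\end{proof}

\begin{theorem}\label{th:delete}
The following problems are W[1]-hard with respect to $k$, both for edge deletion and for vertex deletion:
\begin{enumerate}
\item[(a)] deciding whether at most $k$ deletions make a flat clustered graph with three clusters $c$-planar;
\item[(b)] deciding whether at most $k$ deletions make a proper level graph level planar.
\end{enumerate}
On $n$-vertex graphs they can be solved in $n^{O(k)}$ time. Under ETH, they cannot be solved in $F(k)\,n^{o(k/\log k)}$ time for any computable function $F$.
\end{theorem}

\begin{proof}
For the upper bound, try all sets of at most $k$ edges or vertices and run the test of~\cite{ft} or~\cite{jlm}.

For the lower bounds, construct $G^*$ from an inequality system. Its size is polynomial in $N$ and $q$, and $k=5q$. If the system is satisfiable, then by Lemmata~\ref{le:delete-yes} and~\ref{le:protect}(i), either $k$ edge deletions or $k$ vertex deletions make $G^*$ level planar. By Lemma~\ref{le:helix}, the same deletions make $C_3(G^*)$ $c$-planar.

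Conversely, let $Y$ be a set of at most $k$ vertices and edges such that $G^*-Y$ is level planar or $C_3(G^*-Y)$ is $c$-planar. By Lemma~\ref{le:protect}(ii), $G^*-Y$ contains the $L$-stretch of $G-X$ for a set $X$ of at most $k$ light edges. This stretch contains a monotone path with three edges, so in both cases it has a strip drawing, by Lemma~\ref{le:helix}. Suppress the subdivision vertices, discard the strips whose index is not a multiple of $L$, and rescale the heights. We obtain a strip drawing of $G-X$. By Lemma~\ref{le:delete-no}, the system is satisfiable.

The theorem now follows from Lemma~\ref{le:system}. \qed
\end{proof}

\section{Conclusions}\label{se:concl}

Together with~\cite{ft}, Theorem~\ref{th:split} determines the complexity of the splitting problem for every fixed number of splits: it is polynomial for zero and NP-complete otherwise. Theorem~\ref{th:delete} shows that, unless $\mathrm{FPT}=\mathrm{W[1]}$, the fixed-parameter algorithms for planarization extend neither to three clusters nor to an unbounded number of prescribed levels.

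Some questions remain open. Our lower bound for deletions misses exhaustive search by a factor of $\log k$ in the exponent, and we have not determined whether deletion is fixed-parameter tractable for two clusters. Our reduction for splits uses the freedom to permute many paths inside a single face. It would be interesting to know whether a constant number of splits can be handled in polynomial time for connected embedded graphs, and in particular for the instances of~\cite{cdfk}, which have at most two vertices of a cluster on any face.

\end{document}
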